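\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp well-posedness for Osgood velocity fields]{Sharp well-posedness conditions for transport by Osgood velocity fields}
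\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transport equation for velocities whose divergence is only a distribution, in the Riemann--Stieltjes formulation of Fjordholm and M{\ae}hlen. Solutions with modulus of continuity $\sigma$ are unique for all velocities with modulus $\omega$ if and only if $\int_0^1\sigma'\omega'\,dh<\infty$. This yields, in every dimension, a necessary and sufficient condition for well-posedness in terms of the moduli of the velocity and the data. For log-Lipschitz velocities the exact threshold is Dini continuity. H\"older data can be transported by all the iterated-logarithm Osgood fields, but not by every Osgood field. In one dimension we also allow discontinuous velocities, and we find the optimal H\"older exponent for data of finite $p$-variation.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
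\begin{equation}\label{eq:transport}
\begin{cases}
\partial_t u+b\cdot\nabla u=0 & \text{in } \R^d\times(0,T),\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
whose characteristics solve
\begin{equation}\label{eq:ode}
\dot X_t=b(X_t,t).
\end{equation}
If the modulus of continuity $\omega$ of $b$ satisfies Osgood's condition $\int_0^1dh/\omega(h)=\infty$, then \eqref{eq:ode} has a unique flow. For divergence-free $b$ the same condition governs \eqref{eq:transport}. Ambrosio and Bernard~\cite{AB} proved uniqueness under it, while Colombo and Kumar~\cite{CK} and Liss, Luan and Tan~\cite{LLT} constructed counterexamples for non-Osgood moduli. De Philippis and Franchi~\cite{DF} have merged the condition with the theory of DiPerna--Lions~\cite{DL} and Ambrosio~\cite{Amb}, again for divergence-free fields.

When $\Div b$ is merely a distribution, the product $b\cdot\nabla u$ needs an interpretation. Fjordholm and M{\ae}hlen~\cite{FM} proposed to read the weak formulation as a Riemann--Stieltjes integral. For bounded $b$, their main theorems \cite[Theorems 1.6 and 1.7]{FM} give existence and uniqueness in two settings.
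\begin{itemize}
\item In one dimension: $b$ is continuous in $x$ and has a one-sided Osgood modulus with $\omega(h)=O(h^\beta)$ for every $\beta<1$, and $u_0$ has locally finite $p$-variation.
\item In any dimension: $b$ is log-Lipschitz and $u_0$ is locally H\"older continuous.
\end{itemize}

We strengthen both theorems and show that the new conditions are optimal. In any dimension we characterise the moduli of $b$ and $u_0$ for which \eqref{eq:transport} is well-posed (Theorem~\ref{thm:main} and Corollary~\ref{cor:iff}). Below the uniqueness threshold there are non-zero solutions with compact support in space and time, even when $b$ is log-Lipschitz. We know of no earlier example of non-uniqueness for \eqref{eq:transport} under a two-sided Osgood condition. In one dimension we remove the continuity of $b$, an extension suggested in \cite[Remark~1.8]{FM}. We also need the bound $\omega(h)=O(h^\beta)$ for only one $\beta>1-1/p$, and not at all for $BV$ data (Theorem~\ref{thm:1d}).

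\subsection{An overview of new ideas}

Suppose that $u$ and $b$ have concave moduli of continuity $\sigma$ and $\omega$. The decisive quantity is
\begin{equation}\label{eq:Y}
Y_{\sigma,\omega}(h)\coloneqq\int_0^h\sigma'(r)\,\omega'(r)\,dr .
\end{equation}
When it is finite, the Riemann--Stieltjes integrals converge and the DiPerna--Lions commutator at scale $\eps$ is bounded pointwise by a multiple of $Y_{\sigma,\omega}(2\eps)$. Hence $u$ is constant along every characteristic, whether or not $\omega$ is Osgood. The closest earlier result is due to Lions and Seeger~\cite{LS}. For one-sided Lipschitz fields they prove uniqueness when the H\"older exponents of the velocity and the solution add up to more than one, and they show that it can fail otherwise.

The main work lies in the converse. We use convex integration, which Modena and Sz\'ekelyhidi~\cite{MS} introduced for transport equations, with phases that follow the flow for short times as in~\cite{BDIS}. An oscillation of wavelength $h$ can cancel an error of size about $\sigma(h)\omega(h)/h$, and near the threshold this tends to zero. Each step of our iteration therefore uses many wavelengths at once, each carried by the flow of the coarser ones. Their effects add up to order one precisely when \eqref{eq:Y} diverges. We control the Riemann--Stieltjes sums over all partitions, so the limit solves the equation in the original sense.

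In one dimension we follow the plan of \cite{FM}: renormalize, and then prove a nonlinear $L^1$ estimate by splitting a non-negative function into non-negative pieces. Our splitting is a dyadic version of their lower box envelope. At a jump of $b$ we use the speed of the characteristic as the value of $b$. This is the ``universal representative'' of Bouchut and James~\cite{BJ}, who treated one-sided Lipschitz velocities and $BV$ solutions.

\subsection{Assumptions and solution concept}

\begin{definition}
A \emph{modulus} is a bounded, continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is \emph{Osgood} if $\int_0^1dh/\omega(h)=\infty$. Two moduli $\sigma,\omega$ are \emph{compatible} if $Y_{\sigma,\omega}(1)<\infty$.
\end{definition}

A function $f$ \emph{has modulus} $\omega$ if $|f(x)-f(y)|\leq\omega(|x-y|)$. For functions of $(x,t)$ this refers to $x$ and is required for all $t$. Formulas such as $\omega(h)=h^\alpha$ are meant for small $h$, with a constant continuation. Given $\omega$, we define $L(h)$ and $\Psi_\tau(h)$ for $h,\tau>0$ by
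\[
L(h)\coloneqq\frac{\omega(h)}{h},\qquad \int_h^{\Psi_\tau(h)}\frac{dr}{\omega(r)}=\tau .
\]

\begin{assumption}[The velocity field]\label{ass:b}
The field $b\colon\R^d\times[0,T]\to\R^d$ is bounded and measurable, and for some modulus $\omega$ and some integrable $\lambda\colon[0,T]\to[0,\infty)$,
\begin{equation}\label{eq:b}
\bigl|(b(x,t)-b(y,t))\cdot(x-y)\bigr|\leq\lambda(t)\,|x-y|\,\omega(|x-y|)\qquad\text{for all }x,y,t.
\end{equation}
We write $\Lambda\coloneqq\int_0^T\lambda\,dt$.
\end{assumption}

The weak formulation below is that of \cite{FM}; $\hat x_i$ denotes $x$ with its $i$th entry removed.

\begin{definition}[Weak solution]\label{def:weak}
A function $u\in C(\R^d\times[0,T])$ with $u(\cdot,0)=u_0$ is a \emph{weak solution} of \eqref{eq:transport} if, for all $\phi\in C_c^\infty(\R^d\times[0,T))$, the Riemann--Stieltjes integrals $\int_\R u\,d_{x_i}(\phi b_i)$ exist for a.e.\ $(\hat x_i,t)$, are integrable in $(\hat x_i,t)$, and satisfy
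\begin{equation}\label{eq:weak}
\iint u\,\partial_t\phi\,dx\,dt+\sum_{i=1}^d\iint\!\!\int_\R u\,d_{x_i}(\phi b_i)\,d\hat x_i\,dt+\int u_0\,\phi(x,0)\,dx=0 .
\end{equation}
It is \emph{regular} if on every ball it has a modulus compatible with $\omega$.
\end{definition}

\begin{theorem}[Main Theorem, any dimension]\label{thm:main}
Let $d\geq1$ and let $\omega$ be a modulus.
\begin{enumerate}
\item\label{it:ex} \emph{Existence.} Let Assumption~\ref{ass:b} hold with $\omega$ Osgood, and let $X_t(x,s)$ be the flow of $b$, with $X_s(x,s)=x$. Suppose that on every ball $u_0$ has a modulus $\sigma_0$ such that $\sigma_0\circ\Psi_\Lambda$ is compatible with $\omega$. Then $u(x,t)=u_0(X_0(x,t))$ is a regular weak solution.
\item\label{it:un} \emph{Uniqueness.} Under Assumption~\ref{ass:b} there is at most one regular weak solution for given $u_0$.
\item\label{it:non} \emph{Optimality.} Let $\sigma$ be any modulus that is not compatible with $\omega$. Then there are a bounded measurable $b$ with modulus $\omega$ and a non-zero weak solution with modulus $\sigma$ and compact support in $\R^d\times(0,T)$.
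\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
For $d\geq1$, $T>0$ and moduli $\omega,\sigma_0$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a modulus $\sigma$ such that \eqref{eq:transport} has exactly one weak solution with modulus $\sigma$, for every bounded measurable $b$ with modulus $\omega$ and every $u_0$ with modulus $\sigma_0$.
\item The modulus $\omega$ is Osgood and $\int_0^1(\sigma_0\circ\Psi_T)'\,\omega'\,dh<\infty$.
\end{enumerate}
\end{corollary}

\begin{example}[Log-Lipschitz velocities]
Let $\omega(h)=h\log(1/h)$ for $h\leq1/e$. Then $Y_{\sigma,\omega}(1)=\int_0^{1/e}\sigma(h)\,dh/h$, so compatibility is the Dini condition. It is preserved under composition with $\Psi_\tau$, which equals $h^{e^{-\tau}}$ for small $h$. Thus \eqref{eq:transport} is globally well-posed for locally Dini continuous data, and uniqueness fails for every non-Dini modulus. For $\sigma(h)=|\log h|^{-a}$ the problem is well-posed exactly when $a>1$.
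\end{example}

\begin{example}[H\"older data]
For Osgood $\omega$, Theorem~\ref{thm:main}~\ref{it:ex} covers all locally H\"older data and all times if
\begin{equation}\label{eq:holder}
\limsup_{h\to0}\Psi_\tau(h)^\alpha L(h)<\infty\qquad\text{for all }\alpha\in(0,1],\ \tau>0.
\end{equation}
Indeed, then $\omega'\leq L\leq C\Psi_\tau^{-\alpha/2}$ near $0$, so $(\Psi_\tau^\alpha)'\omega'$ is integrable there.

Condition \eqref{eq:holder} holds for all the moduli $\omega(h)=h\prod_{j=1}^n\log_j(1/h)$ of \cite[Example~1.2]{FM}, where $\log_j$ is the $j$-fold logarithm. For these, $\log_n(1/\Psi_\tau)=e^{-\tau}\log_n(1/h)$. Hence $\log_j(1/\Psi_\tau)/\log_{j+1}(1/h)\to\infty$ for $j=n$, and by downward induction for $j=1$. Since $\log L(h)\leq2\log_2(1/h)$ for small $h$, this gives \eqref{eq:holder}.
\end{example}

For $d\geq2$, condition \eqref{eq:holder} is needed even for bare existence, as the next result shows with $\sigma_0(h)=h^\alpha$.

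\begin{theorem}[Non-existence]\label{thm:nonex}
Let $d\geq2$, let $\omega$ be Osgood, and let $\sigma_0$ be a modulus with $\limsup_{h\to0}\sigma_0(\Psi_\tau(h))L(h)=\infty$ for some $\tau$. For large $T$ there are a bounded measurable $b$ with modulus $\omega$ and a datum with modulus $\sigma_0$ for which \eqref{eq:transport} has no weak solution. This remains true if Definition~\ref{def:weak} is extended to $u\in L^\infty_{\mathrm{loc}}$.
\end{theorem}

In one dimension the flow is monotone, and discontinuous solutions can be treated.

\begin{assumption}[The velocity field, one dimension]\label{ass:1d}
The field $b\colon\R\times[0,T]\to\R$ is bounded and measurable, and for some Osgood modulus $\omega$ and some integrable $\lambda\colon[0,T]\to[0,\infty)$,
\begin{equation}\label{eq:onesided}
b(x,t)-b(y,t)\leq\lambda(t)\,\omega(x-y)\qquad\text{for all }x>y\text{ and all }t.
\end{equation}
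\end{assumption}

We call $p\in[1,\infty)$ \emph{admissible} if $p=1$, or if $\omega(h)\leq Ch^\beta$ for some $\beta>1-1/p$. The field $b$ has a unique forward Filippov flow $X_t(x,s)$ (Section~\ref{sec:ode}). For $t<T$, let $\hat b(x,t)$ be the point of $[b(x+,t),b(x-,t)]$ nearest to
\[
\limsup_{n\to\infty}n\bigl(X_{t+1/n}(x,t)-x\bigr).
\]
Thus $\hat b=b$ wherever $b(\cdot,t)$ is continuous. We write $|\cdot|_{V^p(I)}$ for the $p$-variation seminorm on an interval $I$.

\begin{definition}[Solution of finite variation]\label{def:1d}
A function $u\in L^\infty_{\mathrm{loc}}(\R\times[0,T])$ is a \emph{solution of finite variation} if, for each compact interval $I$, there is an admissible $p$ with $|u(t)|_{V^p(I)}$ essentially bounded, and if
\begin{equation}\label{eq:weak1d}
\iint u\,\partial_t\phi\,dx\,dt-\int_0^T\!\!\int_\R\phi\,\hat b\,d_xu\,dt+\int u_0\,\phi(x,0)\,dx=0
\end{equation}
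for all $\phi\in C_c^\infty(\R\times[0,T))$. The inner integral is Young's (Section~\ref{sec:young}) and is required to be integrable in $t$.
\end{definition}

For continuous $b$, an integration by parts turns \eqref{eq:weak1d} into \eqref{eq:weak}. Under the assumptions of \cite{FM} every $p$ is admissible, so we recover their solution concept.

\begin{theorem}[Main Theorem, one dimension]\label{thm:1d}
Let Assumption~\ref{ass:1d} hold, and suppose that on each compact interval $u_0$ has finite $p$-variation for some admissible $p$. Then \eqref{eq:transport} has exactly one solution of finite variation. It belongs to $C([0,T];L^1_{\mathrm{loc}}(\R))$ and is given by
\[
u(x,t)=u_0\bigl(X_t^{-1}(x)\bigr),\qquad X_t^{-1}(x)\coloneqq\max\{a:X_t(a,0)\leq x\}.
\]
\end{theorem}

\begin{remark}[On the assumptions]\hspace{0pt}
\begin{enumerate}
\item Since $b$ is bounded, the boundedness of $\omega$ is no restriction: truncate $\omega$ and add a constant to $\lambda$.

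\item Every modulus $\omega_*$ gives rise to Osgood moduli $\omega\leq\omega_*$. Take $z_1>y_1>z_2>\dots\to0$ and replace $\omega_*$ by its chord on each $[y_k,z_k]$. By Fatou's lemma, $\int_{y_k}^{z_k}dh/\omega\geq1$ if $y_k$ is small enough given $z_k$. Afterwards $z_{k+1}$ may be chosen as small as we like.

\item The exponent $1-1/p$ is optimal. For $p>1$, use (ii) with $\omega_*(h)=h^{1-1/p}$, and let $\sigma(h)=h^{1/p}$. Then $\sigma(z_k)L(z_k)=1$, so $\sigma$ and $\omega$ are not compatible by \eqref{eq:lower} below. Theorem~\ref{thm:main}~\ref{it:non} gives a non-zero solution with bounded $p$-variation and zero data.

\item The one-dimensional theorem of \cite{FM} does not extend to $d\geq2$, even for two-sided moduli and Lipschitz data. Use (ii) with $\omega_*(h)=h\log^2(1/h)$ and $y_kL(z_{k+1})\geq k$. For large $k$ we have $\int_0^{y_k}dh/\omega_*\leq1$, hence $\Psi_1(z_{k+1})\geq y_k$. So Theorem~\ref{thm:nonex} applies with $\sigma_0(h)=h$.
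\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{Notation}
We write $M\coloneqq\sup|b|$, and $\|\cdot\|$ is the supremum norm. We fix a smooth radial probability density $\rho$ supported in the unit ball, and set $\rho_\eps\coloneqq\eps^{-d}\rho(\cdot/\eps)$. Then $f_\eps\coloneqq f*\rho_\eps$ denotes mollification in $x$.

\subsection{Concave moduli}
The function $L$ is non-increasing; we put $L(0)\coloneqq L(0+)$. The map $\Psi_\tau$ is the flow of $\dot z=\omega(z)$. It is concave, being the limit of the $n$-fold compositions of $\mathrm{id}+\frac\tau n\omega$. Moreover, $\Psi_\tau(0+)=0$ if and only if $\omega$ is Osgood. In that case $\sigma_0\circ\Psi_\tau$ is a modulus whenever $\sigma_0$ is.

Given a modulus $\sigma$ and $\ell>0$, let $\nu$ be the positive measure on $(0,\ell]$ with $\nu((h,\ell])=\sigma'(h)$ for a.e.\ $h<\ell$. Tonelli's theorem gives
\begin{equation}\label{eq:nu}
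\sigma(\min(h,\ell))=\int\min(h,r)\,d\nu(r),\qquad Y_{\sigma,\omega}(\ell)=\int\omega\,d\nu .
\end{equation}
Hence $Y_{\sigma,\omega}$ is monotone in $\omega$, and by symmetry in $\sigma$. Since $\omega(r)\geq rL(\ell)$ for $r\leq\ell$, we also have
\begin{equation}\label{eq:lower}
\sigma(\ell)L(\ell)\leq Y_{\sigma,\omega}(\ell).
\end{equation}

We use a choice of scales that goes back to Oskolkov~\cite{Osk}. Fix $K\geq2$ and set $h_0\coloneqq\ell$. Let $h_{k+1}$ be the largest $h>0$ such that
\begin{equation}\label{eq:scales}
\omega(h)\leq\omega(h_k)/K\qquad\text{and}\qquad L(h)\geq KL(h_k).
\end{equation}
If there is none, set $h_{k+1}\coloneqq0$ and stop; this can happen only if $L$ is bounded. Write $\omega_k\coloneqq\omega(h_k)$ and $L_k\coloneqq L(h_k)$.

\begin{lemma}\label{lem:scales}
For every $k$ with $h_k>0$ there is $j(k)\in\{k,k+1\}$ with $h_{j(k)}>0$ and
\begin{equation}\label{eq:j}
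\omega_k\leq K\omega_{j(k)},\qquad L_{k+1}\leq KL_{j(k)}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:sum}
\sum_kL_k\min(h_k,r)\leq4\omega(r)\qquad\text{for all }r>0.
\end{equation}
\end{lemma}

\begin{proof}
If $h_{k+1}>0$, then by maximality one of the inequalities \eqref{eq:scales} is an equality at $h_{k+1}$. Take $j(k)=k+1$ if it is the first, and $j(k)=k$ otherwise. If $h_{k+1}=0$, then $L(0)\leq KL_k$ and we take $j(k)=k$. The sum in \eqref{eq:sum} equals $r\sum_{h_k\geq r}L_k+\sum_{h_k<r}\omega_k$. By \eqref{eq:scales}, each part is at most twice its largest term, hence at most $2\omega(r)$.
\end{proof}

\subsection{ODEs with Osgood velocity fields}\label{sec:ode}
Assumption~\ref{ass:b} makes $b$ continuous in $x$, as observed in~\cite{BG}. Indeed, let $h=|x-y|\leq1$, and apply \eqref{eq:b} to the pairs $(z,x)$ and $(z,y)$, where $z=x+\sqrt h\,e$ and $e$ is any unit vector. This gives
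\[
|b(x,t)-b(y,t)|\leq3\lambda(t)\omega(2\sqrt h)+2M\sqrt h .
\]
By Carath\'eodory's theorem, every point $(x,t)$ therefore lies on a solution of \eqref{eq:ode} defined on $[0,T]$. If $\omega$ is Osgood, then Osgood's inequality shows that this solution is unique and that
\begin{equation}\label{eq:flow}
|X_0(x,t)-X_0(y,s)|\leq\Psi_\Lambda\bigl(|x-y|+M|t-s|\bigr).
\end{equation}
The fields $b_\eps$ also satisfy \eqref{eq:b}. Their flows $X^\eps$ obey \eqref{eq:flow}, and they converge pointwise to $X$ by Arzel\`a--Ascoli and uniqueness.

Under Assumption~\ref{ass:1d}, the function $b(\cdot,t)$ has one-sided limits with $b(x+,t)\leq b(x,t)\leq b(x-,t)$. Any function lying between these limits, in particular $\hat b$, again satisfies \eqref{eq:onesided}. A Filippov solution is a Lipschitz curve with $\dot\gamma\in[b(\gamma+,t),b(\gamma-,t)]$ a.e., and one starts from every point~\cite{Fil}. By \eqref{eq:onesided} and Osgood's inequality, these solutions are unique forwards in time and depend continuously on the starting point. So $X_t(\cdot,s)$ is continuous and non-decreasing, and $|X_t(x,s)-x|\leq M(t-s)$. Forward uniqueness gives $X_{t+1/n}(\gamma(t),t)=\gamma(t+1/n)$, and hence every Filippov solution satisfies
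\begin{equation}\label{eq:hat}
\dot\gamma(t)=\hat b(\gamma(t),t)\qquad\text{for a.e. }t.
\end{equation}

\subsection{Riemann--Stieltjes integration}
Let $I$ be a compact interval of length $\ell$. A \emph{tagged partition} $P$ of $I$ consists of division points $x_0<\dots<x_n$ and tags $\xi_k\in[x_{k-1},x_k]$. Put $S_P(f,g)\coloneqq\sum_kf(\xi_k)(g(x_k)-g(x_{k-1}))$. Directly, and by summation by parts, we have
\begin{align}
|S_P(f,g)|&\leq\ell\,\|f\|\Lip(g),\label{eq:S1}\\
|S_P(f,g)|&\leq\|g\|\bigl(2\|f\|+\ell\Lip(f)\bigr).\label{eq:S2}
\end{align}
Estimates like the next one originate with Young~\cite{Y36,Y38}. We prove the form that we need, without claiming that it is new.

\begin{proposition}\label{prop:young}
Let $f,g\colon I\to\R$ have compatible moduli $\sigma,\omega$. Then $\int_If\,dg$ exists, and for every tagged partition $P$ of mesh at most $h$,
\begin{equation}\label{eq:rate}
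\Bigl|\int_If\,dg-S_P(f,g)\Bigr|\leq C\ell\,Y_{\sigma,\omega}(h),
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
We first show that if $f$ vanishes somewhere in $I$, then
\begin{equation}\label{eq:local}
|S_P(f,g)|\leq C\ell\,Y_{\sigma,\omega}(\ell)\qquad\text{for all }P.
\end{equation}
Extend $f$ and $g$ by constants. Let $g^r(x)\coloneqq r^{-1}\int_x^{x+r}g$ and $g^0\coloneqq g$, and define $f^r$ likewise. Then $\|g-g^r\|\leq\omega(r)$ and $\Lip(g^r)\leq L(r)$, with the corresponding bounds for $f$. Use the scales \eqref{eq:scales} with $K=2$ to write
\[
g=g^{h_0}+\sum_kG_k,\qquad G_k\coloneqq g^{h_{k+1}}-g^{h_k}.
\]
For $r=h_{j(k)}$, \eqref{eq:j} gives $\|G_k\|\leq4\omega(r)$ and $\Lip(G_k)\leq4L(r)$. Apply \eqref{eq:S1} to $(f-f^r,G_k)$ and \eqref{eq:S2} to $(f^r,G_k)$. Since $\|f^r\|\leq\sigma(\ell)\leq\ell\sigma(r)/r$, we get
\[
|S_P(f,G_k)|\leq16\,\ell\,\sigma(r)L(r).
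\]
Also $|S_P(f,g^{h_0})|\leq\ell\sigma(h_0)L_0$ by \eqref{eq:S1}. Each index occurs at most twice as $j(k)$, so by \eqref{eq:nu} and \eqref{eq:sum},
\[
|S_P(f,g)|\leq33\,\ell\sum_k\sigma(h_k)L_k=33\,\ell\int\sum_kL_k\min(h_k,r)\,d\nu(r)\leq132\,\ell\,Y_{\sigma,\omega}(\ell).
\]
This is \eqref{eq:local}.

Now let $P'$ refine $P$, with arbitrary tags. Applying \eqref{eq:local} to $f-f(\xi_k)$ on each interval of $P$ gives $|S_{P'}(f,g)-S_P(f,g)|\leq C\ell Y_{\sigma,\omega}(h)$. Since $Y_{\sigma,\omega}(0+)=0$, the sums converge as the mesh tends to zero, and \eqref{eq:rate} follows.
\end{proof}

\section{Well-posedness in any dimension}

This section proves the first two parts of Theorem~\ref{thm:main}.

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:ex}]
Let $u^\eps(x,t)\coloneqq u_0(X^\eps_0(x,t))$. Since $b_\eps$ is smooth in $x$, the pair $(b_\eps,u^\eps)$ satisfies \eqref{eq:weak}. The functions $u^\eps$ are locally bounded uniformly in $\eps$, and they converge pointwise to $u$, which is continuous by \eqref{eq:flow}. Fix a ball $B$, and take $\sigma_0$ for the concentric ball whose radius is larger by $MT$. By \eqref{eq:flow}, both $u^\eps$ and $u$ have the modulus $\sigma\coloneqq\sigma_0\circ\Psi_\Lambda$ on $B$.

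Let $\phi$ be a test function supported over $B$. By \eqref{eq:b}, the functions $\phi b_i$ and $\phi(b_\eps)_i$ have modulus $C_\phi(1+\lambda(t))\omega$ in the variable $x_i$. For fixed $(\hat x_i,t)$, each Riemann--Stieltjes sum converges as $\eps\to0$, and the error bound \eqref{eq:rate} is uniform in $\eps$. Hence
\[
\int_\R u^\eps\,d_{x_i}\bigl(\phi(b_\eps)_i\bigr)\longrightarrow\int_\R u\,d_{x_i}(\phi b_i).
\]
By \eqref{eq:rate} for the trivial partition, these integrals are bounded by $C(1+\lambda(t))$. Dominated convergence now gives \eqref{eq:weak}.
\end{proof}

\subsection{Uniqueness}
Every point lies on a characteristic, so Theorem~\ref{thm:main}~\ref{it:un} follows from the next, local, statement.

\begin{proposition}\label{prop:char}
Let $b$ be bounded, measurable and continuous in $x$, let $u$ be a weak solution, and let $\gamma$ solve \eqref{eq:ode} on $[0,T]$. Suppose that on a neighbourhood of $\gamma([0,T])$ the bound \eqref{eq:b} holds and $u$ has a modulus $\sigma$ compatible with $\omega$. Then $u(\gamma(t),t)=u_0(\gamma(0))$ for all $t$.
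\end{proposition}

\begin{proof}
Let $x\in\gamma([0,T])$, let $\eps$ be small, and put $\psi(y)\coloneqq\rho_\eps(x-y)$. Test \eqref{eq:weak} with $\psi(y)$ times a function of $t$. We find that $u_\eps(x,\cdot)$ is absolutely continuous and that $\partial_tu_\eps+b\cdot\nabla u_\eps=r_\eps$ at $x$, where
\[
r_\eps(x,t)\coloneqq\sum_i\iint u(y,t)\,d_{y_i}\Bigl(\psi(y)\bigl(b_i(y,t)-b_i(x,t)\bigr)\Bigr)\,d\hat y_i .
\]
We suppress $t$. The integrators have compact support, so $u(y)$ may be replaced by $v(y)\coloneqq u(y)-u(x)$. Splitting the increments of the product in the Riemann--Stieltjes sums gives
\[
r_\eps(x)=\int v(y)\,\nabla\psi(y)\cdot\bigl(b(y)-b(x)\bigr)\,dy+\sum_i\iint v\psi\,d_{y_i}b_i\,d\hat y_i .
\]
Since $\nabla\psi(y)$ is parallel to $y-x$, \eqref{eq:b} bounds the first term by $C\lambda\sigma(\eps)L(\eps)$.

For the second term, consider the cube of side $2\eps$ centred at $x$. The function $v\psi$ vanishes on its boundary. Over a distance $h\leq2\eps$ it changes by at most
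\[
C\eps^{-d}\bigl(\sigma(h)+\sigma(\eps)h/\eps\bigr)\leq C'\eps^{-d}\sigma(h).
\]
Moreover, $b_i$ has modulus $\lambda\omega$ in $y_i$. By \eqref{eq:local}, each inner integral is at most $C\lambda\eps^{1-d}Y_{\sigma,\omega}(2\eps)$ in absolute value. Integrating in $\hat y_i$ and using \eqref{eq:lower}, we obtain
\[
|r_\eps(x,t)|\leq C\lambda(t)\,Y_{\sigma,\omega}(2\eps).
\]

Now take $0=t_0<\dots<t_n=t$ and $x_j\coloneqq\gamma(t_j)$. Then $u_\eps(x_{j+1},t_{j+1})-u_\eps(x_j,t_j)$ equals
\[
\int_{t_j}^{t_{j+1}}\Bigl(b(\gamma(s),s)\cdot\nabla u_\eps(\gamma(s),t_{j+1})-b(x_j,s)\cdot\nabla u_\eps(x_j,s)+r_\eps(x_j,s)\Bigr)ds .
\]
Sum over $j$ and let the mesh tend to zero. The first two terms cancel in the limit by dominated convergence, because $\nabla u_\eps$ is continuous and $b$ is continuous in $x$. Thus
\[
|u_\eps(\gamma(t),t)-u_\eps(\gamma(0),0)|\leq C\Lambda\,Y_{\sigma,\omega}(2\eps),
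\]
and we let $\eps\to0$.
\end{proof}

\section{Non-uniqueness}

Here we prove Theorem~\ref{thm:main}~\ref{it:non} and Corollary~\ref{cor:iff}. Section~\ref{sec:block} builds a small pair $(w,v)$ for which $\partial_tv+w\partial_xv$ is bounded and negative on average. Section~\ref{sec:step} uses it to reduce the error of an approximate solution.

Assume that $Y_{\sigma,\omega}(1)=\infty$, and let $d=1$ for now. We call a function on $\R\times[0,T]$ \emph{piecewise smooth} if $[0,T]$ splits into finitely many intervals over each of which the function is smooth, with all derivatives of positive order bounded.

\subsection{Oscillations on many scales}\label{sec:block}
Take the scales \eqref{eq:scales} with $\ell=1$ and $K=480$. Since $Y_{\sigma,\omega}(1)\leq L(0)\sigma(1)$, the function $L$ is unbounded and the sequence is infinite. Let $E_j$ be the union of the intervals $(h_{k+1},h_k]$ with $j(k)=j$. These sets partition $(0,1]$, and \eqref{eq:j} gives $\omega(r)\leq KL_j\min(r,h_j)$ on $E_j$. Set
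\[
s_j\coloneqq\int_{E_j}\min(r,h_j)\,d\nu(r).
\]
Since $\min(r,h_j)\min(1,h/h_j)\leq\min(r,h)$, the identities \eqref{eq:nu} yield
\begin{equation}\label{eq:amp}
\sum_js_j\min(1,h/h_j)\leq\sigma(h)\quad\text{for all }h,\qquad\sum_js_jL_j=\infty .
\end{equation}

\begin{lemma}\label{lem:block}
For each $\delta\in(0,1)$ there are a finite set of indices $k$ with $h_k\leq\delta$, numbers $c_k\geq0$, and piecewise smooth $w_k,v_k$ with $v_k$ continuous, such that:
\begin{enumerate}
\item The weights $a_k\coloneqq\delta c_kL_k$ sum to $1$, and
\[
|w_k|\leq\delta\omega_k,\quad|\partial_xw_k|\leq2\delta L_k,\quad|v_k|\leq c_k,\quad|\partial_xv_k|\leq2c_k/h_k .
\]
\item The sums $w\coloneqq\sum w_k$ and $v\coloneqq\sum v_k$ have moduli $8\delta\omega$ and $2\delta\sigma$. Moreover, $\|w\|\leq2\delta\omega(1)$ and $\|v\|\leq\delta\sigma(1)$.
\item The function $F\coloneqq-(\partial_tv+w\partial_xv)$ satisfies $|F|\leq3$. For every Lipschitz $G\geq0$ with compact support in $\R\times(0,T)$,
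\[
\iint GF\,dx\,dt\geq\frac1{16}\iint G\,dx\,dt-\delta\bigl(\|\partial_xG\|_{L^1}+\|\partial_tG\|_{L^1}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m\geq1$ with $h_m\leq\delta$ and $\delta^2L_{m-1}\geq1$. By \eqref{eq:amp} there is $n$ with $A\coloneqq\delta\sum_{k=m}^ns_kL_k\geq1/\delta$. For $m\leq k\leq n$ put
\[
c_k\coloneqq\frac{s_k}A,\qquad\tau_k\coloneqq\frac1{8\delta L_{k-1}}\leq\delta,\qquad\chi_k(t)\coloneqq\sin^2(\pi t/\tau_k).
\]
We define $w_k,v_k$ by induction on $k$. Let $B_k\coloneqq\sum_{m\leq j<k}w_j$. On each interval $[i\tau_k,(i+1)\tau_k)$, let $\Phi_k$ solve
\[
\partial_t\Phi_k+B_k\partial_x\Phi_k=0,\qquad\Phi_k(x,i\tau_k)=x,
\]
and set
\[
w_k\coloneqq-\delta\omega_k\cos(\Phi_k/h_k),\qquad v_k\coloneqq c_k\chi_k(t)\sin(\Phi_k/h_k).
\]
The function $v_k$ is continuous because $\chi_k(i\tau_k)=0$. The bounds in (i) for $j<k$ give $|\partial_xB_k|\leq4\delta L_{k-1}=1/(2\tau_k)$. Hence $\frac12\leq\partial_x\Phi_k\leq2$ by Gr\"onwall's inequality, and the bounds in (i) follow for $k$.

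By (i), over a distance $h$ the function $w_k$ changes by at most $2\delta L_k\min(h_k,h)$, and $v_k$ by at most $2\delta s_k\min(1,h/h_k)$. So (ii) follows from \eqref{eq:scales}, \eqref{eq:sum} and \eqref{eq:amp}.

For (iii), write
\[
-F=\sum_kw_k\partial_xv_k+\sum_k(\partial_t+B_k\partial_x)v_k+\sum_k\sum_{j>k}w_j\partial_xv_k .
\]
By the equation for $\Phi_k$ and by \eqref{eq:scales},
\[
|(\partial_t+B_k\partial_x)v_k|\leq\frac{\pi c_k}{\tau_k}\leq\frac{8\pi a_k}K,\qquad
\sum_{j>k}|w_j\partial_xv_k|\leq\frac{2\delta\omega_k}K\cdot\frac{2c_k}{h_k}=\frac{4a_k}K .
\]
Since $(8\pi+4)/K<\frac1{16}$, we conclude that
\begin{equation}\label{eq:F}
\Bigl|F-\sum_ka_kF_k\Bigr|\leq\frac1{16},\qquad F_k\coloneqq\chi_k\cos^2(\Phi_k/h_k)\,\partial_x\Phi_k\in[0,2].
\end{equation}
In particular $|F|\leq3$. Finally, $\chi_k=\frac12-\frac12\cos(2\pi t/\tau_k)$ and
\[
\cos^2(\Phi_k/h_k)\,\partial_x\Phi_k\geq\tfrac14+\partial_x\bigl(\tfrac14h_k\sin(2\Phi_k/h_k)\bigr).
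\]
Integrating by parts in $x$ and then in $t$ gives
\[
\iint GF_k\geq\tfrac18\iint G-h_k\|\partial_xG\|_{L^1}-\tau_k\|\partial_tG\|_{L^1}.
\]
Together with \eqref{eq:F}, this proves (iii).
\end{proof}

\subsection{Reducing the error}\label{sec:step}
Let $Q\coloneqq(0,1)\times(T/3,2T/3)$. We call $(b,u)$ an \emph{approximate solution with error} $\eta>0$ if $b$ and $u$ are bounded and piecewise smooth, $u$ is continuous with compact support in $Q$, and $\|\partial_tu+b\partial_xu\|_{L^1}\leq\eta$.

\begin{lemma}\label{lem:step}
Let $(b,u)$ be an approximate solution with error $\eta$, and let $\eps>0$. There is an approximate solution $(b+b^*,u+u^*)$ with error $0.99\,\eta$ such that:
\begin{enumerate}
\item $\|b^*\|,\|u^*\|\leq\eps$, and $b^*,u^*$ have moduli $\eps\omega,\eps\sigma$.
\item There is a function $N\geq0$ with $\int_0^TN\,dt\leq(4+9T)\eta$ such that, at every time $t$,
\[
\bigl|S_P\bigl(u+u^*,\phi(b+b^*)\bigr)-S_P(u,\phi b)\bigr|\leq N(t)
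\]
for all tagged partitions $P$ of $[0,1]$ and all $\phi\in C^1([0,1])$ with $|\phi|,|\phi'|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\coloneqq\partial_tu+b\partial_xu$. By mollification, choose $g\in C_c^\infty(Q)$ with $\|g\|_{L^1}\leq\eta$ and $\|f-g\|_{L^1}\leq\eta/200$. Let $\Phi$ solve $\partial_t\Phi+b\partial_x\Phi=0$ with $\Phi(x,0)=x$. Both $\Phi$ and $\partial_x\Phi$ are continuous and piecewise smooth, and $\partial_x\Phi$ lies between two positive constants. With $w,v$ from Lemma~\ref{lem:block}, set
\[
b^*\coloneqq\frac{w(\Phi,t)}{\partial_x\Phi},\qquad u^*\coloneqq\frac13\,g\,v(\Phi,t).
\]
We shall take $\delta$ small. Constants below may depend on $b,u,g,\eta,\sigma,\omega,T$, but not on $\delta,t,P,\phi$.

By concavity, $\omega(Ch)\leq C\omega(h)$ for $C\geq1$, and $\min(h,1)\leq\omega(h)/\omega(1)$. The same holds for $\sigma$. So $b^*,u^*$ are $O(\delta)$ and have moduli $C\delta\omega$, $C\delta\sigma$. This gives (i).

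\emph{The new error.} Since $\partial_t\Phi+(b+b^*)\partial_x\Phi=w(\Phi,t)$, we have
\[
\bigl(\partial_t+(b+b^*)\partial_x\bigr)(u+u^*)=f-\tfrac13gF(\Phi,t)+b^*\partial_xu+\tfrac13v(\Phi,t)\bigl(\partial_t+(b+b^*)\partial_x\bigr)g .
\]
The last two terms are $O(\delta)$ and are supported in $Q$. Apply Lemma~\ref{lem:block}~(iii) to the Lipschitz function $G$ defined by $G(\Phi(x,t),t)=|g(x,t)|/\partial_x\Phi(x,t)$. After a change of variables it reads
\[
\iint|g|\,F(\Phi,t)\,dx\,dt\geq\tfrac1{16}\|g\|_{L^1}-C\delta .
\]
As $F\leq3$, the $L^1$ norm of the new error is at most
\[
\|f-g\|_{L^1}+\iint|g|\bigl(1-\tfrac13F(\Phi,t)\bigr)\,dx\,dt+C\delta\leq\Bigl(\frac1{200}+\frac{47}{48}\Bigr)\eta+C'\delta .
\]
This is less than $0.99\,\eta$ for small $\delta$.

\emph{The Riemann--Stieltjes sums.} By \eqref{eq:S1} and \eqref{eq:S2}, both $S_P(u^*,\phi b)$ and $S_P(u,\phi b^*)$ are $O(\delta)$. It remains to estimate $S_P(u^*,\phi b^*)$.

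Divide $[0,1]$, independently of $\delta$, into equal intervals $I$ so short that at every time
\[
\osc_Ig\leq\eta,\qquad\max_I\partial_x\Phi\leq2J,\quad\text{where }J\coloneqq\min_I\partial_x\Phi .
\]
Adding their endpoints to $P$, with arbitrary tags in the intervals that are split, changes the sum by $O(\|u^*\|\|b^*\|)=O(\delta^2)$. So we may treat each $I$ separately.

Fix $t$ and $I$, and put
\[
g_I\coloneqq\eta+\max_I|g|,\qquad U_k\coloneqq g\,v_k(\Phi,t),\qquad W_j\coloneqq\phi\,w_j(\Phi,t)/\partial_x\Phi .
\]
All the wavelengths $h_k$ are at most $\delta$, so for small $\delta$ the derivatives of $g$ and $\phi/\partial_x\Phi$ can be absorbed. Lemma~\ref{lem:block}~(i) then gives, on $I$,
\[
|U_k|\leq g_Ic_k,\quad|\partial_xU_k|\leq\frac{4Jg_Ic_k}{h_k},\quad|W_j|\leq\frac{\delta\omega_j}J,\quad|\partial_xW_j|\leq3\delta L_j .
\]
We may also assume that $2h_k\leq|I|J$. Let $P'$ be a tagged partition of $I$. Using \eqref{eq:S1} for $j\leq k$ and \eqref{eq:S2} for $j>k$, we find
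\begin{align*}
\sum_{j\leq k}|S_{P'}(U_k,W_j)|&\leq3|I|g_I\,\delta c_k\sum_{j\leq k}L_j\leq6|I|g_Ia_k,\\
\sum_{j>k}|S_{P'}(U_k,W_j)|&\leq5|I|g_I\,\frac{\delta c_k}{h_k}\sum_{j>k}\omega_j\leq5|I|g_Ia_k .
\end{align*}
Now sum over $k$ and $I$, using $\sum_ka_k=1$ and $\sum_I|I|g_I\leq\|g(\cdot,t)\|_{L^1}+2\eta$. We get
\[
|S_P(u^*,\phi b^*)|\leq\tfrac{11}3\bigl(\|g(\cdot,t)\|_{L^1}+2\eta\bigr)+C\delta^2 .
\]
For small $\delta$, (ii) therefore holds with $N(t)\coloneqq4\|g(\cdot,t)\|_{L^1}+9\eta$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main}~\ref{it:non} and Corollary~\ref{cor:iff}}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:non}]
Start from $b^0=0$ and a non-zero $u^0\in C_c^\infty(Q)$ with modulus $\sigma/2$. Apply Lemma~\ref{lem:step} repeatedly, with parameters $\eps_n$ such that $\sum\eps_n<\min(\frac12,\|u^0\|)$. This produces approximate solutions $(b^n,u^n)$ with errors $0.99^n\|\partial_tu^0\|_{L^1}$, and functions $N_n$ with $\sum_nN_n\in L^1(0,T)$.

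The pairs converge uniformly to a pair $(b,u)$ with moduli $\omega$ and $\sigma$. The function $u$ is continuous, non-zero, and supported in $\overline Q$. For every test function $\phi$,
\[
\sup_P\bigl|S_P(u,\phi b)-S_P(u^n,\phi b^n)\bigr|\leq C_\phi\sum_{j\geq n}N_j(t),
\]
where $C_\phi=\|\phi\|+\|\partial_x\phi\|$. The right-hand side tends to zero a.e.\ and in $L^1(0,T)$. Hence $\int_\R u\,d_x(\phi b)=\int_0^1u\,d_x(\phi b)$ exists for a.e.\ $t$, and it is the limit in $L^1(0,T)$ of $\int u^n\partial_x(\phi b^n)\,dx$. We can thus pass to the limit in
\[
\iint\bigl(u^n\partial_t\phi+u^n\partial_x(\phi b^n)\bigr)\,dx\,dt=-\iint\phi\,(\partial_tu^n+b^n\partial_xu^n)\,dx\,dt .
\]
The result is \eqref{eq:weak} with $u_0=0$.

For $d\geq2$, use the velocity $(b(x_1,t),0,\dots,0)$ and the solution $u(x_1,t)\zeta(\hat x_1)$, where $\zeta\in C_c^\infty(\R^{d-1})$ is non-zero and small in $C^1$.
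\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If (b) holds, then (a) holds with $\sigma=\sigma_0\circ\Psi_T$, by \eqref{eq:flow} and Theorem~\ref{thm:main}~\ref{it:ex},~\ref{it:un}.

Assume (a). Taking $u_0=0$, we see from Theorem~\ref{thm:main}~\ref{it:non} that $\sigma$ is compatible with $\omega$. Next let $u$ be the solution for $b(x)=-\omega(x_1^+)e_1$ and $u_0(x)=\sigma_0(x_1^+)$, where $x_1^+=\max(x_1,0)$. For $h>0$, the curves $\Psi_{T-t}(h)e_1$ and $-he_1$ are characteristics near which $b$ is Lipschitz. Every modulus is compatible with a Lipschitz one, so Proposition~\ref{prop:char} gives
\[
u(he_1,T)=\sigma_0(\Psi_T(h)),\qquad u(-he_1,T)=0 .
\]
By continuity $u(0,T)=0$, and therefore $\sigma_0\circ\Psi_T\leq\sigma$. In particular $\Psi_T(0+)=0$, so $\omega$ is Osgood. The monotonicity of $Y_{\sigma,\omega}$ in $\sigma$ now gives (b).
\end{proof}

\section{Non-existence in multiple dimensions}

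We mix the datum to fine scales on a sequence of disjoint regions, in the spirit of Alberti, Crippa and Mazzucato~\cite{ACM}. Our field may compress, which makes the mixing step elementary.

\begin{proof}[Proof of Theorem~\ref{thm:nonex}]
We take $d=2$; further variables play no role. Let $D_0,D_1,D_2$ be the closed discs of radius $\frac1{10}$ centred at $(\frac14,\frac12)$, $(\frac12,\frac12)$ and $(\frac34,\frac12)$. Let $D_i'$ be the union of the half-size copies of $D_i$ in the four quarters of the unit square.

There is a field $w\in C_c^\infty((0,1)^2\times(0,1);\R^2)$ whose time-one map sends $D_i$ onto a set containing $D_i'$, for $i=0,1$. To construct it, shrink the eight discs of $D_0'\cup D_1'$, move them one at a time into $D_0$ or $D_1$ along paths avoiding the others, and reverse time. Choose also $\theta,\zeta\in C_c^\infty((0,1)^2)$ with
\[
\theta=0\text{ on }D_0,\quad\theta=1\text{ on }D_1,\qquad\zeta=0\text{ on }D_0\cup D_1,\quad\zeta=1\text{ on }D_2 .
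\]
Extend $w,\theta,\zeta$ periodically in $x$.

The hypothesis forces $L$ to be unbounded, so $\Psi_\tau(h)\geq h+\tau\omega(h)\geq2h$ for small $h$. Round suitable values of $h$ up, and $\Psi_\tau(h)$ down, to powers of two. By concavity we obtain powers of two $r_k\leq R_k\leq2^{-k}$, for $k\geq1$, with
\begin{equation}\label{eq:choice}
\int_{r_k}^{R_k}\frac{dr}{\omega(r)}\leq\tau,\qquad\sigma_0(R_k)L(r_k)\geq2^k .
\end{equation}
Let $Q_k\coloneqq(2^{-k},2^{1-k})\times(0,1)$, and let $u_0$ and $b$ vanish outside these strips. On $Q_k$ put $u_0(x)\coloneqq\sigma_0(R_k)\theta(x/R_k)$, and define $b$ as follows. For $r=R_k,R_k/2,\dots,2r_k$ in turn, use the field
\[
\omega(r)\,w\bigl(x/r,\,L(r)(t-t_r)\bigr)
\]
for a time $1/L(r)$, where $t_r$ is the start of that stage. Since $1/L(r)\leq2\int_{r/2}^rds/\omega(s)$, all stages end by time $2\tau$. After the last stage, use the steady field $\omega(r_k)\zeta(x/r_k)e_1$.

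On each strip, $b$ and $u_0$ have moduli $C\omega$ and $C\sigma_0$, with $C$ independent of $k$, and they vanish near the boundary. So they have these moduli on $\R^2$, with $C$ doubled. The constant is removed by passing to $C^{-1}b(x,t/C)$ and $u_0/C$. It therefore suffices to exclude weak solutions for $b$ and $u_0$ when $T\geq2\tau+2$.

Suppose that $u$ is one. In $Q_k$ the field is smooth in $x$, so \eqref{eq:weak} is the usual distributional formulation there, and $u$ is given a.e.\ by the method of characteristics. Thus for $t>2\tau$, in every grid square of side $r_k$ in $Q_k$, we have $u=0$ a.e.\ on the copy of $D_0$ and $u=\sigma_0(R_k)$ a.e.\ on the copy of $D_1$.

Let $A_k$ be the set of $x_2\in(0,1)$ for which the fractional part of $x_2/r_k$ lies in $(\frac25,\frac35)$. For $x_2\in A_k$, take a partition of the horizontal line, of mesh at most $r_k$, that contains the $2^{-k}/r_k$ intervals $[jr_k,(j+\frac34)r_k]$ in $[2^{-k},2^{1-k}]$. On each of them $b_1$ has increment $\omega(r_k)$. For a.e.\ $(x_2,t)$ with $t>2\tau$, each of them also contains a point where $u=0$ and a point where $u=\sigma_0(R_k)$. The two corresponding choices of tags give Riemann--Stieltjes sums that differ by
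\[
2^{-k}\sigma_0(R_k)L(r_k)\geq1 .
\]
Since $|A_k|=\frac15$, the points lying in infinitely many $A_k$ form a set of measure at least $\frac15$. If $\phi=1$ on $[0,1]^2\times[2\tau,2\tau+1]$, then $\int_\R u\,d_{x_1}(\phi b_1)$ fails to exist for a set of $(x_2,t)$ of positive measure. This is a contradiction.
\end{proof}

\section{Well-posedness in one space dimension}

This section proves Theorem~\ref{thm:1d}. Assumption~\ref{ass:1d} is in force throughout.

\subsection{Young's integral}\label{sec:young}
Let $I$ be a compact interval. We write $V^\infty(I)$ for the functions that have one-sided limits everywhere, with the oscillation as seminorm, and we put $\|f\|_q\coloneqq\|f\|+|f|_{V^q(I)}$. Call $(p,q)$ a \emph{Young pair} if $1/p+1/q>1$ or $(p,q)=(1,\infty)$.

We use the following theorem of Young \cite{Y36,Y38}; see also \cite[Chapters 2 and 3]{DN}. If $(p,q)$ is a Young pair, $f\in V^q(I)$ and $g\in V^p(I)$, then the sums
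\[
\sum_kf(\xi_k)\bigl(g(x_k-)-g(x_{k-1}+)\bigr)+\sum_kf(x_k)\bigl(g(x_k+)-g(x_k-)\bigr),\qquad x_{k-1}<\xi_k<x_k,
\]
converge under refinement of the partition, with $g$ extended by constants. The limit $\int f\,dg$ satisfies
\begin{equation}\label{eq:LY}
\Bigl|\int f\,dg\Bigr|\leq C_{p,q}\|f\|_q\,|g|_{V^p(I)},
\end{equation}
and it is the Riemann--Stieltjes integral when $f$ is continuous. Common discontinuities of $f$ and $g$ are allowed.

If $\psi\in C^1$ and $\psi g$ vanishes near the endpoints of $I$, then the definition and an integration by parts give
\begin{equation}\label{eq:steps}
\begin{aligned}
\int\psi\one_{\{a\}}\,dg&=\psi(a)\bigl(g(a+)-g(a-)\bigr),\\
\int\psi\one_{(a,\infty)}\,dg&=-\psi(a)g(a+)-\int_{x>a}\psi'g\,dx .
\end{aligned}
\end{equation}
By a \emph{step function} we mean a finite linear combination of such indicators. We need three standard consequences.
\begin{enumerate}[label=(Y\arabic*)]
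\item\label{y:dense} By sampling on suitable partitions, every $f\in V^q(I)$ is a uniform limit of step functions of no larger $q$-variation. They can be taken right-continuous, or non-negative, if $f$ is. By interpolation they converge in $\|\cdot\|_{\tilde q}$ for some Young pair $(p,\tilde q)$.
\item\label{y:stable} If $g_n\to g$ uniformly with bounded $p$-variation, then $\int f\,dg_n\to\int f\,dg$. This is clear for step functions $f$, and follows in general from \ref{y:dense} and \eqref{eq:LY}.
\item\label{y:product} If $\psi$ is smooth and supported in the interior of $I$, then
\[
\int f\,d(\psi g)=\int f\psi\,dg+\int fg\psi'\,dx .
\]
This follows in the same way from \eqref{eq:steps}.
\end{enumerate}

The next lemma is essentially \cite[Lemma~2.6]{FM}. It shows that the inner integral in \eqref{eq:weak1d} exists and is $O(1+\lambda(t))$.

\begin{lemma}\label{lem:var}
If $p$ is admissible, then there is a Young pair $(p,q)$ such that $\|\hat b(\cdot,t)\|_q\leq C_I(1+\lambda(t))$ on every compact interval $I$.
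\end{lemma}

\begin{proof}
For $p=1$ take $q=\infty$. For $p>1$, complete any $n$ non-overlapping subintervals of $I$ to a partition with at most $2n+1$ intervals. By \eqref{eq:onesided} and concavity, the positive increments of $\hat b$ sum to at most $C\lambda n^{1-\beta}$. The sum of all increments is at least $-2M$, so their absolute values sum to at most $C(1+\lambda)n^{1-\beta}$. Thus, in any partition, the $n$th largest absolute increment is at most $C(1+\lambda)n^{-\beta}$. Any $q$ with $1/\beta<q<p/(p-1)$ will do.
\end{proof}

\subsection{Existence}
The map $X_t^{-1}$ is strictly increasing, so changing $u_0$ on a countable set changes $u(\cdot,t)$ on a countable set. We may therefore assume that $u_0$ is right-continuous. The $p$-variation of $u(\cdot,t)$ on $[-R,R]$ is at most that of $u_0$ on $[-R-MT,R+MT]$.

If $u_0=\one_{[a,\infty)}$, then $u(\cdot,t)=\one_{[\gamma(t),\infty)}$ with $\gamma(t)=X_t(a,0)$. By \eqref{eq:hat}, for a.e.\ $t$,
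\[
\frac d{dt}\int u\phi\,dx=\int u\,\partial_t\phi\,dx-\phi(\gamma(t),t)\,\dot\gamma(t)=\int u\,\partial_t\phi\,dx-\int\phi\,\hat b\,d_xu .
\]
So \eqref{eq:weak1d} holds, and clearly $u\in C([0,T];L^1_{\mathrm{loc}})$. By linearity the same is true for every right-continuous step function $u_0$.

In general, approximate $u_0$ on $[-R-MT,R+MT]$ as in \ref{y:dense}. The corresponding solutions converge to $u$ uniformly on $[-R,R]\times[0,T]$, with bounded $p$-variation. This preserves the continuity in time. It also preserves \eqref{eq:weak1d}, by \ref{y:stable}, Lemma~\ref{lem:var} and dominated convergence.

\subsection{Uniqueness}

\subsubsection{Renormalization}
At a common jump of $b$ and $u$ the commutator need not vanish in the limit. It contributes exactly what is needed for $u^2$ to solve the same equation.

\begin{lemma}\label{lem:renorm}
Let $(p,q)$ be a Young pair, $f\in V^q(I)$ and $g\in V^p(I)$, and let $\phi$ be smooth and supported in the interior of $I$. For small $\eps$ put
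\[
D_\eps(x)\coloneqq\int\rho_\eps(x-y)f(y)\,dg(y),\qquad T_\eps\coloneqq\int2\phi\,g_\eps D_\eps\,dx .
\]
Then $|T_\eps|\leq C\|\phi\|_{C^1}\|f\|_q\|g\|_p^2$, and $T_\eps\to\int\phi f\,d(g^2)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Write $D_\eps=fg_\eps'+r_\eps$, where $r_\eps(x)=\int\rho_\eps(x-y)(f(y)-f(x))\,dg(y)$. The first part contributes $\int\phi f\,d(g_\eps^2)$ to $T_\eps$. It obeys the stated bound by \eqref{eq:LY}, since mollification does not increase the $p$-variation. For the second part, \eqref{eq:LY} on $I_x\coloneqq[x-\eps,x+\eps]$ gives
\[
|r_\eps(x)|\leq C\eps^{-1}|f|_{V^q(I_x)}|g|_{V^p(I_x)} .
\]
Sum this over the points of $z+2\eps\mathbb Z$ in the support of $\phi$. The intervals $I_x$ do not overlap and $1/p+1/q\geq1$, so H\"older's inequality bounds the sum by $C\eps^{-1}|f|_{V^q(I)}|g|_{V^p(I)}$. Integrating over $z\in(0,2\eps)$ completes the proof of the bound.

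The bound holds for every Young pair. By \ref{y:dense} and \eqref{eq:LY}, it therefore suffices to prove the convergence for $f=\one_{\{a\}}$ and $f=\one_{(a,\infty)}$.

In the first case $D_\eps(x)=\rho_\eps(x-a)(g(a+)-g(a-))$. Since $\rho_\eps*\rho_\eps$ is even, $\int2g_\eps(x)\rho_\eps(x-a)\,dx\to g(a+)+g(a-)$. Hence $T_\eps\to\phi(a)(g(a+)^2-g(a-)^2)$.

In the second case \eqref{eq:steps} gives
\[
D_\eps(x)=\int_a^\infty\rho_\eps'(x-y)\bigl(g(y)-g(a+)\bigr)\,dy .
\]
This vanishes for $x<a-\eps$, equals $g_\eps'(x)$ for $x>a+\eps$, and is $o(1/\eps)$ in between. Hence
\[
T_\eps=\int_{a+\eps}^\infty\phi\,(g_\eps^2)'\,dx+o(1)\longrightarrow-\phi(a)g(a+)^2-\int_a^\infty\phi'g^2\,dx .
\]
By \eqref{eq:steps}, both limits equal $\int\phi f\,d(g^2)$.
\end{proof}

\subsubsection{An $L^1$ estimate}
The next lemma replaces \cite[Theorem~3.1]{FM}. For admissible $p>1$, put $\vartheta\coloneqq\beta+1/p-1>0$ and $\kappa(h)\coloneqq h^\vartheta$. For $p=1$, put $\vartheta\coloneqq1$ and $\kappa\coloneqq\omega$.

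\begin{lemma}\label{lem:L1}
Let $p$ be admissible, and let $v\in V^p(I)$ be non-negative and supported in the interior of $I$. Then for all $h\in(0,1]$,
\[
-\int\hat b(\cdot,t)\,dv\leq\lambda(t)\Bigl(L(h)\|v\|_{L^1}+C\kappa(h)|v|_{V^p(I)}\Bigr),
\]
with $C$ independent of $v$, $h$ and $t$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $\mathcal E(v)$. It depends only on the one-sided limits of $v$. By \ref{y:dense} and \ref{y:stable}, we may thus assume that $v$ is a right-continuous step function. By \eqref{eq:onesided},
\begin{equation}\label{eq:box}
\mathcal E(\one_{[y,x)})=\hat b(x,t)-\hat b(y,t)\leq\lambda\,\omega(x-y).
\end{equation}
Tile $\R$ by the intervals $J=[i\ell_k,(i+1)\ell_k)$, where $\ell_k\coloneqq2^{-k}h$, and let $v_k$ equal $\inf_Jv$ on each $J$. We estimate the terms of
\[
v=v_0+\sum_{k<n}(v_{k+1}-v_k)+(v-v_n).
\]

First, \eqref{eq:box} gives $\mathcal E(v_0)\leq\lambda L(h)\|v_0\|_{L^1}\leq\lambda L(h)\|v\|_{L^1}$.

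Second, on each $J$ of length $\ell_k$, the function $v_{k+1}-v_k$ is the indicator of one half of $J$ times a number in $[0,\osc_Jv]$. At most $C/\ell_k$ such intervals meet $I$. For $p>1$, H\"older's inequality therefore gives
\[
\mathcal E(v_{k+1}-v_k)\leq\lambda\,\omega(\ell_k)\sum_J\osc_Jv\leq C\lambda\,\ell_k^{\vartheta}\,|v|_{V^p(I)} .
\]

Third, let $J$ have length $\ell_n$, and let $\inf_Jv<s<\sup_Jv$. Each component of $\{x\in J:v(x)>s\}$ has an endpoint in the interior of $J$, at which $v$ jumps across the level $s$. Apply \eqref{eq:box} to each component, integrate in $s$, and sum over $J$. This yields
\[
\mathcal E(v-v_n)\leq\lambda\,\omega(\ell_n)\,|v|_{V^1(I)} .
\]

For $p=1$ take $n=0$. For $p>1$ let $n\to\infty$; the last bound tends to zero because $v$ is a step function.
\end{proof}

\subsubsection{Conclusion of the proof of Theorem~\ref{thm:1d}}
Let $u$ be the difference of two solutions with the same data. It is a solution of finite variation with $u_0=0$, since on each interval we can use the larger of the two exponents.

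Let $\xi$ be smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R>0$ set $\phi(x,t)\coloneqq\xi(\sqrt{1+x^2}+Mt-R)$, so that $\partial_t\phi+\hat b\,\partial_x\phi\leq0$. Let $I\coloneqq[-R-2,R+2]$, and let $p$ be an admissible exponent for $u$ on $I$.

Testing \eqref{eq:weak1d} with $\rho_\eps(x-\cdot)$ times a function of time shows that, for a.e.\ $t$ and all $x$,
\[
u_\eps(x,t)=-\int_0^t\!\!\int\rho_\eps(x-y)\,\hat b(y,s)\,d_yu(y,s)\,ds .
\]
Apply the chain rule in $t$ to $\phi u_\eps^2$, integrate in $x$, and let $\eps\to0$ along a sequence. By Lemmas~\ref{lem:var} and~\ref{lem:renorm} and dominated convergence, $m(t)\coloneqq\int\phi u^2\,dx$ satisfies, for a.e.\ $t$,
\begin{align*}
m(t)&=\int_0^t\Bigl(\int u^2\partial_t\phi\,dx-\int\phi\,\hat b\,d_x(u^2)\Bigr)ds\\
&=\int_0^t\Bigl(\int u^2\bigl(\partial_t\phi+\hat b\,\partial_x\phi\bigr)\,dx-\int\hat b\,d_x(\phi u^2)\Bigr)ds,
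\end{align*}
where the second line uses \ref{y:product}. The $p$-variation of $\phi u^2$ is essentially bounded in time, so Lemma~\ref{lem:L1} gives
\[
m(t)\leq\int_0^t\lambda(s)\,\Omega(m(s))\,ds,\qquad\Omega(z)\coloneqq\inf_{0<h\leq1}\bigl(L(h)z+C\kappa(h)\bigr).
\]
The function $\Omega$ is concave, non-decreasing, and positive for $z>0$. For $z\leq1$, the choice $h=z^{1/\vartheta}$ shows that $\Omega(z)\leq C'zL(z^{1/\vartheta})$. Consequently
\[
\int_0^1\frac{dz}{\Omega(z)}\geq\frac{\vartheta}{C'}\int_0^1\frac{dh}{\omega(h)}=\infty .
\]
Osgood's inequality gives $m=0$ a.e. Since $R$ is arbitrary, $u=0$ a.e. \qed

\end{document}
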